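\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remarks}

\title{Algebraic twists of GL(2) automorphic forms by arbitrary trace functions}
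\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound sums of Hecke eigenvalues of a $\GL_2$ cusp form over a number field against a trace function modulo a prime $\mf p$. Nadarajan obtained a saving of $1/8$ when the level is prime to $\mf p$, and of $1/12$ when $\mf p$ divides it once, for isotypic trace functions with upper triangular Fourier--M\"obius group. We remove the hypotheses on the trace function, allow $\mf p^2$ to divide the level, and obtain polynomial dependence on the rest of the conductor. For forms ramified at $\mf p$ we also raise the saving from $1/12$ to any $\delta<1/8$, for all primes $\mf p$ outside a set with $O(\log\log X)$ elements of norm at most $X$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a cuspidal Hecke eigenform with normalised eigenvalues $\lambda_f(n)$, and let $K$ be a bounded function modulo a prime $p$. A sum of $\lambda_f(n)K(n)$ over $n\asymp p$ is trivially $O_f(p)$. Fouvry, Kowalski and Michel found cancellation when $K$ comes from an $\ell$-adic sheaf.

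\begin{thm*}[\cite{FKM15}]
There is an absolute constant $s$ such that, for $V\in C_c^\infty(0,\infty)$, $\delta<1/8$ and any isotypic trace function $K$ modulo $p$,
\[
\sum_n\lambda_f(n)K(n)V(n/p)\ll_{f,V,\delta}\cond(K)^s p^{1-\delta}.
\]
\end{thm*}

We study this problem over a number field $F$, with a form that may vary with the prime. Let $\mf p$ be a prime not dividing the different $\mf D$, with uniformiser $\varpi$, residue field $k$ and norm $q$. By a \emph{trace function} $K:k\to\mathbb C$ we mean that of any middle extension sheaf on the affine line which is pure of weight $0$.

Let $\pi$ be a unitary cuspidal representation of $\GL_2(\Aa_F)$ with central character $\omega$ and conductor $\mf N\mf p^j$, where $\mf p\nmid\mf N$. We always assume that
\begin{equation}\label{tame}
j\le 2\quad\text{and}\quad \omega_{\mf p}\text{ is trivial on }1+\mf p\OO_{\mf p}.
\end{equation}
Put $Q=\Nm(\mf N)\cond(\pi_\infty)$. Let $W_f$ be the finite part of the Whittaker function of the newform. With $a(t)=\operatorname{diag}(t,1)$ and $\lambda$ the Hecke eigenvalues, it is normalised by $W_f(a(t))=\lambda(t\mf D)\Nm(t\mf D)^{-1/2}$.

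Fix $V\in C_c^\infty(F_\infty^\times)$. For $\alpha\in F_\infty$ and an idele $y$ with $y_{\mf p}=1$ and $|y|\ge q^{-2/3}$, set
\[
\mc S=\sum_{m\in F^\times}K(m_{\mf p})\,W_f\big(a(my_f\varpi)\big)\,V(my_\infty)\,\psi_\infty(m\alpha).
\]
Here $m_{\mf p}\in k$ is the class of $m\varpi$ and $\psi$ is the standard additive character. The sum has length about $q/|y|$. The basic case is $\alpha=0$, $y=1$.

\subsection{Trivial bound and main theorems}
In the basic case Rankin--Selberg theory gives $\mc S\ll \cond(K)Q^{\eps}q^{1/2+\eps}$. We seek the bound
\begin{equation}\label{goal}
\mc S\ll_{F,V,\delta}\cond(K)^4\,Q^{A}\,q^{1/2-\delta},
\end{equation}
where $A$ depends only on $F$.

Nadarajan \cite{Nad24} treated the basic case for $\PGL_2$, assuming that $K$ is isotypic and that its Fourier--M\"obius group lies in the upper triangular Borel subgroup. He saved any $\delta<1/8$ for $j=0$, with exponential dependence on $\cond(\pi_\infty)$, and any $\delta<1/12$ for $j\le1$. We prove the following.

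\begin{mainthm}\label{T1}
If $j=0$, then \eqref{goal} holds for every trace function $K$ and every $\delta<1/8$.
\end{mainthm}

\begin{mainthm}\label{T2}
Let $\pi$ satisfy \eqref{tame} and let $K$ be any trace function.
\begin{enumerate}
\item[(a)] The bound \eqref{goal} holds for every $\delta<1/12$.
\item[(b)] For every $\delta<1/8$ there is $C=C(F,\delta)$ such that \eqref{goal} holds whenever $L(s,\Ad\pi)$ has no zero in the disc $|s-1|\le C/\log q$.
\item[(c)] For every $\delta<1/8$ there is a set of primes $\mc P$, depending only on $F$ and $\delta$, with
\[
\#\{\mf p\in\mc P:\Nm\mf p\le X\}\ll_{F,\delta}\log\log X\qquad(X\ge16),
\]
such that \eqref{goal} holds for all $\mf p\notin\mc P$ and all $\pi$ and $K$. If $\pi$ is dihedral and $j\geq1$, the factor $Q^A$ is here replaced by a constant depending on $Q$, $F$ and $\delta$.
\end{enumerate}
\end{mainthm}

\begin{rmk}\leavevmode
\begin{enumerate}
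\item Part (c) is unconditional. Over $\Qq$ it gives, for $p\notin\mc P$, the bound $\cond(K)^4p^{1-\delta}$ in the theorem of \cite{FKM15} uniformly over all newforms of fixed weight on $\Gamma_0(p)$ or $\Gamma_0(p^2)$. To my knowledge this is new.

\item Two things are not achieved. I cannot show that $\mc P$ may be taken empty, although by (b) this would follow from a widening of the classical zero-free region of $L(s,\Ad\pi)$ by an arbitrarily large constant factor. Nor do I pass the exponent $1/8$. This has been done for suitably factorable moduli \cite{LM24}, but I know of no such result for general trace functions to a prime modulus.

\item The implied constants depend on $V$ through its support and finitely many derivatives. A dyadic partition into $(\log q)^{O(1)}$ non-empty sums therefore extends the basic case to $V\in C_c^\infty(F_\infty)$.

\item In place of the relative trace formula of \cite{Nad24}, we view $\mc S$ as a value of one automorphic form and use the sup-norm method of Iwaniec and Sarnak \cite{IS95}. See \cite{HT13,BHMM20} for the level aspect and for number fields, and \cite{HS20} for the use of matrix coefficients. The idea that large correlation sums form a group, to which Dickson's classification applies, is from \cite{FKM15}. Part (c) is modelled on Linnik's theorem on the least non-residue \cite{Lin42}.
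\end{enumerate}
\end{rmk}

\section{Notations and preliminaries on automorphic forms}

\subsection{Number fields and subgroups}
Let $n=[F:\Qq]$, let $\OO$ be the ring of integers, and let $p$ be the characteristic of $k$. Absolute values $|\cdot|_v$ are normalised. Let $S$ consist of the archimedean places and those dividing $\mf N\mf D$. We write $G=\GL_2$, $\overline G=\PGL_2$, and $Z$, $B$, $N=\{n(b)\}$, $\KK=\prod\KK_v$ for the centre and the standard Borel, unipotent and maximal compact subgroups.

Implied constants may depend on $F,V,\delta,\eps$. The notation $X\prec Y$ means $X\ll Q^Aq^\eps Y$ for every $\eps>0$, with $A=A(F)$. The letter $\eta$ denotes a sufficiently small positive constant depending only on $F$.

The \emph{size} of $m\in F$ is $[m]=\max_\tau|\tau m|^n$, where $\tau$ runs over the complex embeddings. There are $O(1+T)$ integers of size at most $T$. We shall often use the fact that an element of $\mf p$ of size less than $q$ is zero.

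\subsection{Counting lattice points}
Put $w_0(t)=\prod_{v\mid\infty}(1+|t_v|_v)^{-2}$.

\begin{lemma}\label{lattice}
For a fractional ideal $\mf b$, $m_0\in F$ and $t\in F_\infty^\times$,
\[
\sum_{0\ne m\in\mf b}w_0(mt)\ll\frac1{|t|\Nm\mf b},\qquad
\sum_{m\in m_0+\mf b}w_0(mt)\ll1+\frac1{|t|\Nm\mf b}.
\]
\end{lemma}
\begin{proof}
A box $\{|m|_v\le T_v\}$ can be cut, along one place, into $O(1+\prod T_v/\Nm\mf b)$ pieces in which differences have norm less than $\Nm\mf b$. Each piece contains at most one point of the coset. If $\prod T_v<\Nm\mf b$, the box contains no non-zero point of $\mf b$. Now sum over dyadic boxes.
\end{proof}

\begin{lemma}\label{divisor}
Let $F'$ be an \'etale quadratic $F$-algebra and $0\ne D\in\OO$. The number of integral elements of $F'$ with relative norm $D$ and all conjugates of modulus at most $q^{O(1)}$ is $O(q^\eps)$, uniformly in $F'$ and $D$.
\end{lemma}
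\begin{proof}
Such an element generates one of the $O(q^\eps)$ ideals dividing $D$. Its logarithmic embedding lies in a box of side $O(\log q)$. Two generators of one ideal lying in the same unit cube differ by a unit of bounded degree with bounded conjugates, and there are $O(1)$ such units.
\end{proof}

\subsection{First reductions}
By \cite{BB11}, every $\pi_v$ is $7/64$-tempered, so $\lambda(\mf n)\ll\Nm(\mf n)^{1/8}$. For $x\in k$, the terms of $\mc S$ with $m_{\mf p}=x$ therefore contribute
\begin{equation}\label{oneclass}
\ll|K(x)|\,(1+|y|^{-1})\min(1,|y|/q)^{3/8}\ll|K(x)|\,q^{1/24}.
\end{equation}
Since $\|K\|_\infty\le\cond(K)$, we get $\mc S\ll\cond(K)q^2$. Hence we may assume from now on that $q$ is large and that $Q\le q$.

\subsection{The representation at $\mf p$}
Realise $\pi_{\mf p}$ in its Kirillov model, with the norm of $L^2(F_{\mf p}^\times)$ for which $\OO_{\mf p}^\times$ has volume $1$. The vectors fixed by the principal congruence subgroup of level $\mf p$ form a representation of $G(k)$. They are supported on $\varpi^{-1}\OO_{\mf p}$ and are invariant under dilation by $1+\mf p\OO_{\mf p}$. By \eqref{tame} they include the translate of the new vector by $a(\varpi)$, which equals $1$ on $\varpi^{-1}\OO_{\mf p}^\times$.

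Put $\psi_k(b)=\psi_{\mf p}(b/\varpi)$. For $x\in k$, let $P_x$ be the projection onto the subspace where $n(b)$ acts by $\psi_k(bx)$. It is restriction to $\varpi^{-1}x+\OO_{\mf p}$. For $x\ne0$ its image is the line spanned by the unit vector
\[
e_x=\sqrt{q-1}\;\mathbf 1_{\varpi^{-1}x+\OO_{\mf p}}.
\]
So one irreducible constituent $\sigma$ contains all the $e_x$. We have $q-1\le\dim\sigma\le q+1$, and thus $\dim P_0\sigma\le2$.

The space $P_0\sigma$ has an orthonormal basis of $B(k)$-eigenvectors. The modulus of such a vector is constant on cosets of $\OO_{\mf p}^\times$, so it is at most $1$. Therefore
\begin{equation}\label{supu}
\sup_t|u(t)|\ll\|P_0u\|+q^{1/2}\max_{x\ne0}\|P_xu\|\qquad(u\in\sigma).
\end{equation}

For $u\in\sigma$, let $\Phi_u\in\pi$ be the form whose Kirillov components are $V$ at infinity, $u$ at $\mf p$, and the new vector elsewhere. Define
\[
u_K=(q-1)^{-1/2}\sum_{x\in k^\times}K(x)e_x .
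\]
The Fourier--Whittaker expansion and \eqref{oneclass} with $x=0$ give
\begin{equation}\label{value}
\mc S=\Phi_{u_K}\big(n(\alpha)a(y)\big)+O\big(\cond(K)q^{1/24}\big).
\end{equation}

\subsection{Whittaker functions}
By \cite[Theorem 2]{Li10},
\begin{equation}\label{RS}
L(1,\Ad\pi)\prec1,\qquad\sum_{\mf n}|\lambda(\mf n)|^2\Nm(\mf n)^{-1-\eps}\prec1 .
\end{equation}
The Lie algebra of $G(F_\infty)$ acts on $C_c^\infty(F_\infty^\times)$ by differential operators that depend polynomially on the parameters of $\pi_\infty$. Each fixed Sobolev norm of $V$ is therefore $\prec1$. The Rankin--Selberg formula for the inner product \cite[\S2.2]{MV10} then gives, for fixed $\mc D$ in the enveloping algebra,
\begin{equation}\label{norm}
\|\mc D\Phi_u\|_{2}\prec\|u\|.
\end{equation}

At the places of $S$ we use \cite[Proposition 3.2.3]{MV10}. It bounds a Whittaker function $W_v(a(t))$ of a $\vartheta$-tempered representation by a Sobolev norm of $W_v$ times $|t|^{1/2-\vartheta-\eps}(1+|t|)^{-r}$, for any fixed $r$. Let $W$ be the Whittaker function of $\Phi_u$, let $\kappa\in\KK$, and put $u'=\sigma(\kappa_{\mf p})u$. Then $W(a(t)\kappa)$ vanishes unless $t_f\mf p\mf N\mf D$ is integral, and
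\begin{equation}\label{pointwise}
|W(a(t)\kappa)|\prec|u'(t_{\mf p})|\;w_0(t_\infty)^2\,|t_S|^{3/8}\,\frac{|\lambda(\mf n_t)|}{\Nm(\mf n_t)^{1/2}}.
\end{equation}
Here $|t_S|=\prod_{v\in S}|t_v|_v$, and $\mf n_t$ is the part of the ideal of $t$ prime to $S$ and $\mf p$.

\begin{lemma}\label{fourier}
Let $g\in Z(\Aa)N(\Aa)a(y')\kappa$ with $Y=|y'|\ge q^{-1}$, and put $u'=\sigma(\kappa_{\mf p})u$.
\begin{enumerate}
\item[(i)] If $\|P_xu'\|\le Mq^{-1/2}$ for all $x\in k$, then $\Phi_u(g)\prec M(q/Y)^{1/2}$.
\item[(ii)] If $u'$ is a unit vector in $\mathbb Ce_x$ for some $x\neq0$, then $\Phi_u(g)\prec q^{1/8}(Y^{3/8}+Y^{-5/8})$.
\item[(iii)] If $u'$ is a unit vector in $P_0\sigma$, then $\Phi_u(g)\prec Y^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We sum \eqref{pointwise} over $t=my'$, where $0\ne m\in\mf b=(y_f'\mf p\mf N\mf D)^{-1}$.

In case (ii), $m$ lies in one coset of $\mf p\mf b$ and $|t_{\mf p}|=q$. Each term is $\prec q^{1/2}(Y/q)^{3/8}w_0(t_\infty)$, and Lemma~\ref{lattice} gives the claim.

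In the other cases we apply Cauchy--Schwarz:
\[
|\Phi_u(g)|^2\prec\Big(\sum_m|u'(t_{\mf p})|^2w_0(t_\infty)\Big)\Big(\sum_mw_0(t_\infty)^2|t_S|^{3/4}\frac{|\lambda(\mf n_t)|^2}{\Nm\mf n_t}\Big).
\]
The weight $w_0(t_\infty)^2|t_\infty|^{3/4}$ decays exponentially in each variable $\log|t_v|_v$. Its sum over the unit multiples of a given $m$ is thus $\ll|t_\infty|^{-\eps}=Y^{-\eps}|t_f|^\eps$. Summing over ideals and using \eqref{RS}, we find that the second factor is $\prec1$. By \eqref{supu} and Lemma~\ref{lattice}, the first factor is $\prec M^2q/Y$ in case (i). In case (iii) it is $\prec1/Y$, because then $m\in\mf p\mf b$.
\end{proof}

\subsection{Heights}
For $\xi\in\Pp^1(F)$, represented by a column vector, put
\[
\hgt_\xi(g)=|\det g|^{-1}\|g^{-1}\xi\|_{\Aa}^{-2},
\]
where $\|\cdot\|_\Aa$ is the standard $\KK$-invariant adelic norm. If $\gamma\in G(F)$ sends $\xi$ to $\infty$, then $\gamma g\in Z(\Aa)N(\Aa)a(y')\kappa$, where $|y'|=\hgt_\xi(g)$ and $\kappa_{\mf p}$ sends the line $g_{\mf p}^{-1}\xi$ to $\infty$.

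For $\xi_0\in\Pp^1(k)$ define
\[
h(g,\xi_0)=\sup\{\hgt_\xi(g):\ g_{\mf p}^{-1}\xi\text{ reduces to }\xi_0\}.
\]
Then $h(\gamma zg\kappa,\xi_0)=h(g,\kappa\xi_0)$ for $\gamma\in G(F)$, $z\in Z(\Aa)$ and $\kappa\in\KK_{\mf p}$. If $\xi\ne\infty$, we may take its second coordinate to be $1$, and this gives $\hgt_\xi(n(\alpha)a(y))\le|y|^{-1}$. Hence
\begin{equation}\label{hupper}
h\big(n(\alpha)a(y),\xi_0\big)\le q^{2/3}\qquad(\xi_0\ne\infty).
\end{equation}

\section{Preliminaries on trace functions}

\subsection{Complexity and quasi-orthogonality}
The conductor of a sheaf $\mc F$ on the line is the sum of its rank, its number of singularities $s(\mc F)$ and its Swan conductors. The conductor $\cond(K)$ is the least conductor of a sheaf giving $K$.

We also use Sawin's complexity $c(\mc M)$ of a complex $\mc M$ on the line or the plane, and write $t_{\mc M}$ for its trace function. We need the following facts from \cite[Theorems 1.1, 1.2 and \S\S6--7]{SFFK23}.
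\begin{itemize}
\item A middle extension sheaf on the line has $c(\mc F)\ll\operatorname{rk}(\mc F)(1+s(\mc F))+\operatorname{Swan}(\mc F)$.
\item The following operations multiply the complexity by $O(1)$: pullback by a map of bounded degree, tensoring with a Kummer or Artin--Schreier sheaf of bounded degree, intermediate extension, and Fourier transform. The stalks of $\mc M$ have dimension $O(c(\mc M))$.
\item Let $\mc M,\mc M'$ be geometrically irreducible perverse sheaves, pure of weight $0$, of complexity at most $c$. For the counting measure,
\begin{equation}\label{qo}
|\langle t_{\mc M},t_{\mc M'}\rangle|=\mathbf 1_{\mc M\simeq_{\rm geom}\mc M'}+O(c^2q^{-1/2}).
\end{equation}
\end{itemize}

On its lisse locus, an arithmetically irreducible sheaf is either geometrically irreducible, or is induced from a proper extension of $k$ and has trace function zero. Decomposing a sheaf that gives $K$, we obtain geometrically irreducible $\mc F_i$ with trace functions $K_i$ such that
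\begin{equation}\label{decomp}
\sum_i c(\mc F_i)\ll\cond(K)^2,\qquad\sum_{x\in k}\Big|K(x)-\sum_iK_i(x)\Big|\ll\cond(K)^2 .
\end{equation}

\subsection{The Weil representation}
We recall the construction in \cite[\S4.1]{Bum97}. Let $E$ be an \'etale quadratic $k$-algebra, with norm $\nu$ and norm one group $E^1$. Let $\theta$ be a character of $E^\times$, and let $w$ be the Weyl element. Consider the following unitary operators on $\ell^2(E)$:
\begin{equation}\label{weil}
\begin{gathered}
n(b)\varphi(z)=\psi_k(b\nu(z))\varphi(z),\qquad a(\nu(s))\varphi(z)=\theta(s)\varphi(sz),\\
w\varphi(z)=\pm q^{-1}\sum_{z'\in E}\varphi(z')\psi_k(\Tr \bar zz').
\end{gathered}
\end{equation}
They define a representation of $G(k)$ on the functions that transform by $\theta^{-1}$ under $E^1$.

Every irreducible representation embeds in one of these. The cuspidal ones arise when $E$ is a field. When $E$ is split, a partial Fourier transform gives the linear action on functions on $k^2$, and so yields all representations induced from $B(k)$.

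We fix an isometric embedding $\sigma\subset\ell^2(E)$. Then $P_x$ is restriction to $\{\nu=x\}$. After multiplying the embedding by a scalar, $e_x=|E^1|^{-1/2}\theta^{-1}\mathbf 1_{\nu=x}$ for all $x\ne0$.

\begin{lemma}\label{bessel}
For $\gamma\in G(k)\setminus B(k)$ and $x,x'\in k$, we have $\|P_{x'}\sigma(\gamma)P_x\|\ll q^{-1/2}$.
\end{lemma}
\begin{proof}
Since $B(k)$ permutes the $P_x$, we may take $\gamma=w$. If $xx'\ne0$, the norm equals
\[
q^{-1}\Big|\sum_{\nu(z)=xx'}\theta(z)^{-1}\psi_k(\Tr z)\Big|,
\]
which is at most $2q^{-1/2}$ by the Weil bound \cite[Sommes trig., \S7]{Del77}.

Now let $u,u'\in P_0\sigma$ be unit $B(k)$-eigenvectors. Since $\sigma(w^{\pm1})u$ is an eigenvector of the diagonal torus, $|\langle\sigma(w^{\pm1})u,e_x\rangle|$ is independent of $x$. It is therefore at most $(q-1)^{-1/2}$. Finally $|\langle\sigma(\gamma)u,u'\rangle|$ is constant on the big Bruhat cell, so Schur orthogonality bounds it there by $O(q^{-1/2})$.
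\end{proof}

View $E$ as an affine plane. It contains the torus $T$ with $T(k)=E^\times$ and its norm one subtorus $T^1$. Let $\mc C$ be the class of perverse sheaves on this plane which are geometrically irreducible, pure of weight $0$, and geometrically isomorphic to their pullback by every element of $T^1(\bar k)$.

\begin{lemma}\label{support}
Let $\mc M\in\mc C$. If $\mc M$ has full support, then $\|P_xt_{\mc M}\|\ll c(\mc M)q^{-1/2}$ for all $x\in k$. Otherwise $t_{\mc M}=P_xt_{\mc M}$ for some $x\in k$.
\end{lemma}
\begin{proof}
All $T^1$-orbits other than the origin are curves. Hence $\nu$ is constant on any proper irreducible closed $T^1$-stable subset, which proves the second statement.

If the support is full, then $\mc H^i(\mc M)=0$ for $i\ne-2,-1$, and $\mc H^{-1}(\mc M)$ has finite support \cite{BBD82}. This finite set is $T^1$-stable, so it contains at most the origin. As $\mc H^i$ has weights at most $i$, we get $t_{\mc M}(z)\ll c(\mc M)q^{-1}$ for $z\ne0$ and $t_{\mc M}(0)\ll c(\mc M)q^{-1/2}$. A level set of $\nu$ has at most $2q$ points, and the first statement follows.
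\end{proof}

\subsection{Correlation sums}
The matrix coefficients of $u_K$ play the role of the correlation sums of \cite{FKM15}.

\begin{defn}
A vector $u\in\sigma$ is \emph{$M$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\|P_x\sigma(\gamma)u\|\le Mq^{-1/2}$ for all $x\in k$ and $\gamma\in G(k)$.
\item[(R2)] There are an \'etale quadratic subalgebra $\mc E\subset M_2(k)$ and $J\ge0$ cosets $\gamma_i\mc E^\times$, with $J\|u\|^2\le M^2$, outside which $|\langle\sigma(\gamma)u,u\rangle|\le M^2q^{-1/2}$.
\end{enumerate}
\end{defn}

This property is invariant under $G(k)$. It holds, with $J=0$, whenever $\|u\|\le Mq^{-1/2}$. For $\xi_0\in\Pp^1(k)$, let $B_{\xi_0}\subset G(k)$ be its stabiliser and $U_{\xi_0}$ the unipotent radical of $B_{\xi_0}$.

\begin{prop}\label{structure}
Let $K$ be the trace function of a geometrically irreducible sheaf $\mc F$ of complexity $c$. Then $u_K=u_1+u_2$, where $u_1$ is $O(c^2)$-regular, $\|u_2\|\ll1$, and $u_2$ is either zero or an eigenvector of $U_{\xi_0}$ for some $\xi_0\ne\infty$.
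\end{prop}
\begin{proof}
Let $\mc L$ be the rank one sheaf on $T$ with trace function $\theta^{-1}$. Geometrically it is a product of two Kummer sheaves. Let $\mc M$ be the intermediate extension to the plane of $(\mc L\otimes\nu^*\mc F)[2](1)$. The map $\nu:T\to\mathbb G_m$ is smooth with geometrically connected fibres, so $\mc M\in\mc C$ \cite[\S4.2]{BBD82}. It has full support and complexity $O(c)$.

On $E^\times$ we have $t_{\mc M}(z)=q^{-1}\theta(z)^{-1}K(\nu(z))$. So $u_K$ is the restriction of $t_{\mc M}$ to $E^\times$, up to a factor $1+O(1/q)$. By Lemma~\ref{support} and \eqref{qo},
\begin{equation}\label{close}
\|u_K-t_{\mc M}\|\ll cq^{-1/2},\qquad\|u_K\|\ll1+cq^{-1/4}.
\end{equation}
If $c^2\ge\eta q^{1/2}$, then $\|u_K\|\ll c^2q^{-1/2}$ and we take $u_1=u_K$. Assume now that $c^2<\eta q^{1/2}$.

By the Bruhat decomposition, each $\sigma(\gamma)$ is a scalar of modulus one times a product of at most four operators \eqref{weil}. These come from a twist, a pullback and a Fourier transform of sheaves, and all three preserve $\mc C$. For the Fourier transform we use \cite{KL85} and the $T^1$-invariance of the pairing. We obtain $\mc M_\gamma\in\mc C$ of complexity $O(c)$, and $\zeta_\gamma$ of modulus one, with
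\begin{equation}\label{closegamma}
\|\sigma(\gamma)u_K-\zeta_\gamma t_{\mc M_\gamma}\|\ll cq^{-1/2}.
\end{equation}
For $\gamma\in B(k)$ no Fourier transform is needed, so $\mc M_\gamma$ has full support.

Suppose that some $\mc M_\gamma$ does not have full support. Then $t_{\mc M_\gamma}=P_xt_{\mc M_\gamma}$ for some $x$. The vector $u_2=\sigma(\gamma)^{-1}P_x\sigma(\gamma)u_K$ is an eigenvector of $U_{\xi_0}$ with $\xi_0=\gamma^{-1}\infty\ne\infty$. By \eqref{closegamma}, $\|u_K-u_2\|\ll cq^{-1/2}$, and we are done.

Suppose instead that every $\mc M_\gamma$ has full support. We show that $u_K$ is $O(c^2)$-regular. Lemma~\ref{support} and \eqref{closegamma} give
\begin{equation}\label{flat}
\|P_x\sigma(\gamma)u_K\|\ll cq^{-1/2}
\end{equation}
for all $x$ and $\gamma$, which implies (R1).

By \eqref{qo}, \eqref{close} and \eqref{closegamma}, $|\langle\sigma(\gamma)u_K,u_K\rangle|$ is either $O(c^2q^{-1/2})$ or $1+O(\eta)$. Let $\mc H\subset\overline G(k)$ be the set where the second alternative holds. It contains the identity. Each of its elements moves $u_K$ to within $O(\eta^{1/2})$ of a unimodular multiple of $u_K$. The same is then true of a product of two elements, which excludes the first alternative for that product. So $\mc H$ is a group.

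For $u=\sigma(\gamma)u_K$, Parseval's identity and \eqref{flat} give
\[
\sum_{b\in k}|\langle\sigma(n(b))u,u\rangle|^2=q\sum_{x\in k}\|P_xu\|^4\ll c^2 .
\]
Hence a Sylow $p$-subgroup of $\mc H$ has order $r\ll c^2$. By Dickson's classification \cite[II.8.27]{Hup67}, $\mc H$ is one of the following: cyclic, dihedral, $A_4$, $S_4$, $A_5$, a semidirect product of a group of order $r$ with a cyclic group, $\mathrm{PSL}_2(\mathbb F_r)$, or $\PGL_2(\mathbb F_r)$. In each case it has a cyclic subgroup of order prime to $p$ and index at most $60r^2$. That subgroup is generated by a semisimple element, so it lies in some $\mc E^\times/k^\times$. This proves (R2) with $J\ll c^4$.
\end{proof}

\section{The pre-trace inequality}

\subsection{Reduced points}
By reduction theory there is a right $\KK$-invariant compact set $\Omega\subset G(\Aa)$, depending only on $F$, such that
\[
G(\Aa)=G(F)Z(\Aa)\{a(y_1):y_1\ge1\}\Omega .
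\]
Here the real number $y_1$ is embedded diagonally in $F_\infty^\times$. We say that $g=a(y_1)g_1$ is \emph{reduced of height} $Y=y_1^n$ if $g_1\in\Omega$ and $g_{\mf p}=1$. Since $q$ is large, every element of $G(\Aa)$ lies in $G(F)Z(\Aa)g\KK_{\mf p}$ for some reduced $g$.

\subsection{The kernel function}
Let $f$ be a bounded function on $G(\Aa)$, compactly supported modulo the centre, with $f(zh)=\omega(z)^{-1}f(h)$. Put $f^*(h)=\overline{f(h^{-1})}$. For $\Psi\in\pi$, the value $\pi(f)\Psi(g)$ is the integral of $\Psi(h)$ against $\sum_{\gamma\in\overline G(F)}f(g^{-1}\gamma h)$. Cauchy--Schwarz and unfolding give
\begin{equation}\label{pretrace}
|\pi(f)\Psi(g)|^2\le\|\Psi\|_2^2\sum_{\gamma\in\overline G(F)}(f*f^*)(g^{-1}\gamma g).
\end{equation}

\subsection{The test function}
Let $0\neq u\in\sigma$, and give each finite $Z_v\backslash Z_v\KK_v$ volume $1$. We choose $f$ place by place.

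\emph{At infinity.} A parametrix for a power of an elliptic operator \cite[\S4]{Art78} gives fixed $h_1,h_2\in C_c(G(F_\infty))$, and a fixed $\mc D$ in the enveloping algebra, with $\Psi=\pi(h_1)\mc D\Psi+\pi(h_2)\Psi$ for all smooth $\Psi$. We take for $f_\infty$ the integral of $h_1$ or $h_2$ over the centre against $\omega$. Then $f_\infty*f_\infty^*$ is $O(1)$ and is supported in $Z(F_\infty)\Omega'$, for a fixed compact set $\Omega'$.

\emph{At finite $v\in S$.} We take the projector onto the vectors fixed by the principal congruence subgroup of level $\mf N$. These functions are supported in $Z_v\KK_v$, and their product is $O(Q^4)$.

\emph{At $\mf p$.} We take
\[
f_{\mf p}(h)=\dim\sigma\;\|u\|^{-2}\,\overline{\langle\pi_{\mf p}(h)u,u\rangle}\;\mathbf 1_{Z_{\mf p}\KK_{\mf p}}(h).
\]
By Schur orthogonality, $\pi(f_{\mf p})u=u$ and $f_{\mf p}*f_{\mf p}^*=f_{\mf p}$.

\emph{Elsewhere.} Let $M(\mf a)$ be the set of matrices over $\widehat\OO$ whose determinant generates $\mf a$. The Hecke operator $T_{\mf a}$, with eigenvalue $\lambda(\mf a)$, is given by a function of modulus $\Nm(\mf a)^{-1/2}$ supported on $Z\cdot M(\mf a)$. We have $T_{\mf m}T_{\mf n}^*=\sum_{\mf d\mid(\mf m,\mf n)}\omega(\mf d\mf n^{-1})T_{\mf m\mf n\mf d^{-2}}$. For a finite set $\Lambda$ of ideals prime to $S$ and $\mf p$, we take $\sum_{\mf n\in\Lambda}\overline{\lambda(\mf n)}T_{\mf n}$. It acts on $\Phi_u$ by
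\[
\mc A=\sum_{\mf n\in\Lambda}|\lambda(\mf n)|^2 .
\]

For reduced $g$ and $\mf a$ prime to $\mf p$, put
\[
\Gamma(\mf a)=\{\gamma\in\overline G(F):g^{-1}\gamma g\in Z(\Aa)(\Omega'\times M(\mf a))\},\qquad
I(\mf a)=\sum_{\gamma\in\Gamma(\mf a)}|\langle\sigma(\gamma)u,u\rangle| ,
\]
where $\gamma$ acts through its reduction modulo $\mf p$. From \eqref{pretrace} and \eqref{norm} we obtain
\begin{equation}\label{amplified}
\mc A^2|\Phi_u(g)|^2\prec q\sum_{\mf m,\mf n\in\Lambda}|\lambda(\mf m)\lambda(\mf n)|\sum_{\mf d\mid(\mf m,\mf n)}\frac{I(\mf m\mf n\mf d^{-2})}{\Nm(\mf m\mf n\mf d^{-2})^{1/2}} .
\end{equation}

\section{Proof of the main theorems}

\subsection{The amplified bound}
Let $R$ and $L$ satisfy
\begin{equation}\label{RL}
q^{1/6}\le R\le q^{1/4},\qquad1\le L\le\eta q^{1/3},\qquad RL\le q^{1/2}.
\end{equation}
Proposition~\ref{structure} leaves three types of vectors to consider:
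\begin{enumerate}
\item[(I)] $M$-regular vectors;
\item[(II)] unit eigenvectors of some $U_{\xi_0}$ with non-trivial character;
\item[(III)] unit vectors fixed by some $U_{\xi_0}$.
\end{enumerate}
In types II and III we put $M=1$. The following estimate is proved in \S\ref{geom}.

\begin{prop}\label{count}
Let $g$ be reduced of height $Y\le R$. Let $u$ be of type I, or of type II with $h(g,\xi_0)\le q^{-2/5}$, or of type III with $h(g,\xi_0)\le\eta R/q$. Then, for $\Nm\mf a\le L^2$,
\[
I(\mf a)\ll M^2q^\eps\big(1+q^{-1/2}\Nm\mf a\big).
\]
\end{prop}

\begin{prop}\label{main}
Let $\Lambda$ consist of $O(R)$ ideals of norm at most $L$, prime to $S$ and $\mf p$, with $\mc A>0$. Then
\[
|\mc S|^2\prec\cond(K)^8\,q\,\big(R^{-1}+\mc A^{-1}\big).
\]
\end{prop}
\begin{proof}
By \eqref{decomp}, \eqref{oneclass}, \eqref{value} and Proposition~\ref{structure}, it suffices to prove
\begin{equation}\label{each}
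|\Phi_u(g)|^2\prec M^2q(R^{-1}+\mc A^{-1})
\end{equation}
for $g=n(\alpha)a(y)$ and $u$ of each type, with $\xi_0\ne\infty$ in types II and III. We move $g$ to a reduced point, of height $Y$ say, and translate $u$ and $\xi_0$ accordingly. This changes neither the type nor $h=h(g,\xi_0)$. So $h\le q^{2/3}$ by \eqref{hupper}.

If $u$ is of type II and $h>q^{-2/5}$, we apply Lemma~\ref{fourier}(ii) at a cusp $\xi$ that reduces to $\xi_0$ and has height greater than $q^{-2/5}$. This gives $|\Phi_u(g)|^2\prec q^{3/4}\le q/R$. If $u$ is of type III and $h>\eta R/q$, Lemma~\ref{fourier}(iii) gives $|\Phi_u(g)|^2\prec q/R$ in the same way.

We exclude these two cases from now on. In types II and III this forces the new $\xi_0$ to differ from $\infty$, since $\hgt_\infty(g)\asymp Y\ge1$. Thus $\|P_xu\|\ll Mq^{-1/2}$ for all $x$, by (R1) or Lemma~\ref{bessel}. If $Y>R$, Lemma~\ref{fourier}(i) gives \eqref{each}.

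If $Y\le R$, we insert Proposition~\ref{count} into \eqref{amplified}:
\[
\mc A^2|\Phi_u(g)|^2\prec M^2q\bigg(\sum_{\mf d}\Big(\sum_{\mf m:\,\mf d\mf m\in\Lambda}\frac{|\lambda(\mf d\mf m)|}{\Nm(\mf m)^{1/2}}\Big)^2+\frac L{q^{1/2}}\Big(\sum_{\mf n\in\Lambda}|\lambda(\mf n)|\Big)^2\bigg).
\]
By Cauchy--Schwarz and the divisor bound, the bracket is $\prec\mc A(1+RLq^{-1/2})\ll\mc A$.
\end{proof}

It remains to bound $\mc A$ from below. The \emph{full amplifier} is the choice $R=L=q^{1/4}$, with $\Lambda$ the set of all ideals of norm at most $L$ prime to $S$ and $\mf p$. We write $\mc A_0$ for the corresponding value of $\mc A$.

\subsection{Proof of Main Theorem \ref{T1}}\label{unram}
We use only that $\Ad\pi$ is unramified at $\mf p$, so that its analytic conductor is $O(Q^4)$. With the Euler factors at $S$ and $\mf p$ removed,
\[
\sum_{\mf n}|\lambda(\mf n)|^2\Nm(\mf n)^{-s}=\zeta_F(s)L(s,\Ad\pi)/\zeta_F(2s).
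\]
The residue at $s=1$ is $\gg Q^{-A}$ by \cite{Bru06}. Insert a smooth weight, move the contour to $\Re s=3/4$ and use the convexity bound. This bounds $\mc A_0$ below by a main term $\gg Q^{-A}L$ plus an error $O(Q^AL^{3/4})$. Since also $\mc A_0\ge1$, we get $\mc A_0\gg Q^{-A}q^{1/4}$ after enlarging $A$. Proposition~\ref{main} gives $\mc S\prec\cond(K)^4q^{3/8}$. \qed

\subsection{Proof of Main Theorem \ref{T2}}

\subsubsection{Part (a)}
We use primes and their squares, as in \cite{DFI94,IS95}. Take $R=q^{1/6}$, $L=\eta q^{1/3}$ and
\[
\Lambda=\{\mf l,\mf l^2:\ \mf l\notin S\text{ prime},\ \Nm\mf l\le L^{1/2}\}.
\]
The relation $\lambda(\mf l)^2-\lambda(\mf l^2)=\omega(\mf l)$ gives $|\lambda(\mf l)|^2+|\lambda(\mf l^2)|^2\ge3/4$. As $|S|\ll\log q$, we have $\mc A\gg q^{1/6}/\log q$. Proposition~\ref{main} gives $\mc S\prec\cond(K)^4q^{5/12}$.

\subsubsection{Part (b)}
Fix $0<\eps_0<1/20$ with $3\eps_0/2<1/8-\delta$. By Proposition~\ref{main} it suffices to show that $\mc A_0\gg q^{1/4-3\eps_0}$.

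Let $\mc Z(s)=\zeta_F(s)L(s,\Ad\pi)=L(s,\pi\times\tilde\pi)$. Its analytic conductor is $O(q^{12})$. Write $-\mc Z'/\mc Z(s)=\sum b(\mf n)\Nm(\mf n)^{-s}$. Then $b(\mf n)\ge0$, and $b(\mf l)=|\lambda(\mf l)|^2\log\Nm\mf l$ at unramified primes. By positivity and the Hadamard factorisation, the non-trivial zeros $\rho$ satisfy
\[
\sum_\rho\Re\frac1{1+r-\rho}\le\frac1r+O(\log q)\qquad(0<r\le1).
\]
So for $1/\log q\le r\le1$ there are $O(r\log q)$ zeros with $|\rho-1|\le r$. By hypothesis, and since $q$ is large, there are none with $|\rho-1|\le C/\log q$.

Fix a smooth $\phi\ge0$ supported in $[1,2]$ with integral $1$. Put $\hat\phi(s)=\int\phi(t)e^{st}dt$, so that $\hat\phi(s)\ll(1+|s|)^{-2}$ for $\Re s\le0$. With $X=q^{\eps_0}$, the explicit formula reads
\[
\frac1{\log X}\sum_{\mf n}\frac{b(\mf n)}{\Nm\mf n}\,\phi\Big(\frac{\log\Nm\mf n}{\log X}\Big)=1-\sum_\rho\hat\phi\big((\rho-1)\log X\big)+o(1).
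\]
The zeros with $|\rho-1|>1$ contribute $O(\log q/\log^2X)=o(1)$. Summing the others over dyadic ranges of $|\rho-1|$ gives $O_F(C^{-1}\eps_0^{-2})$. We choose $C$ so that this is at most $1/2$.

Higher prime powers and primes of $S$ contribute $o(1)$ to the left side, by the $7/64$ bound. Hence there is $T\in[X,X^2]$ with
\[
\sum_{T/2<\Nm\mf l\le T,\ \mf l\notin S}|\lambda(\mf l)|^2\gg T/\log q .
\]
Each term is at most $4T^{7/32}$, which is negligible compared with the total. Let $i\le1/(4\eps_0)$ be the largest integer with $T^i\le q^{1/4}$. Restricting $\mc A_0$ to products of $i$ distinct such primes, we get
\[
\mc A_0\gg(T/\log q)^i\ge q^{1/4-2\eps_0}(\log q)^{-i}\gg q^{1/4-3\eps_0}.
\]

\subsubsection{Part (c)}
Let $\mf F_d(X)$ be the set of cuspidal representations of $\GL_d(\Aa)$ of analytic conductor at most $X$ whose central character is unitary and trivial on the diagonal positive reals. This set is finite. Let $N_\Pi(\beta,T)$ count the zeros of $L(s,\Pi)$ with real part greater than $\beta$ and imaginary part in $[-T,T]$. Thorner and Zaman \cite[Theorem 1.2]{TZ21} proved that, for $X,T\ge1$ and $0\le\beta\le1$,
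\begin{equation}\label{density}
\sum_{\Pi\in\mf F_d(X)}N_\Pi(\beta,T)\ll_{d,n}(XT^n)^{10^7d^4(1-\beta)} .
\end{equation}

Take $C$ as in (b). Let $\mc P$ be the set of primes $\mf p$ for which some $\Pi\in\mf F_d(q^{13})$, with $d\le3$, is ramified at $\mf p$ and has a zero in $|s-1|\le C/\log q$. Let $X$ be large and $X\le q\le X^2$. Such a $\Pi$ lies in $\mf F_d(X^{26})$ and has $N_\Pi(1-2C/\log X,1)\ge1$. By \eqref{density} there are $O(1)$ such $\Pi$. Each is ramified at no more than $26$ primes of norm at least $X$. So $\mc P$ has $O(1)$ elements with norm in $[X,X^2]$, and the stated count follows.

Now let $\mf p\notin\mc P$. If $\pi$ is not dihedral, then $\Ad\pi$ is cuspidal \cite{GJ78}. When it is ramified at $\mf p$ we apply (b), and otherwise we apply \S\ref{unram}.

If $\pi$ is dihedral, then $\Ad\pi$ is an isobaric sum of non-trivial self-dual cuspidal representations. The summands ramified at $\mf p$ have no zero in the disc. The others belong to a finite set depending only on $Q$ and $F$, and their $L$-functions do not vanish at $1$. So (b) applies once $q$ is large in terms of $Q$, $F$ and $\delta$. \qed

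\section{The geometric side}\label{geom}

We now prove Proposition~\ref{count}. Put $H=\Nm(\mf a)^{1/2}$. By \eqref{RL},
\begin{equation}\label{HY}
H^3\le\eta^3q,\qquad HY\le q^{1/2},\qquad H^2Y\le q/R .
\end{equation}

\subsection{Integral representatives and the generic contribution}
By finiteness of the class number and compactness of $\Omega$, each element of $\Gamma(\mf a)$ has a representative $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(\OO)$ whose determinant generates $\mf c^2\mf a$, with $\mf c$ in a fixed finite set of ideals. After scaling by a unit, $D=\det\gamma$ takes $O(1)$ values, each with all conjugates of modulus $\asymp H^{2/n}$. These values are prime to $\mf p$. We fix $D$. The archimedean condition gives
\begin{equation}\label{box}
[a],[d]\ll H,\qquad[b]\ll HY,\qquad[c]\ll H/Y .
\end{equation}
By \eqref{HY}, a matrix satisfying \eqref{box} that vanishes modulo $\mf p$ is zero.

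There are $O(H^2)$ pairs $(a,d)$. If $ad\ne D$, Lemma~\ref{divisor} with $F'=F\times F$ leaves $O(q^\eps)$ pairs $(b,c)$. If $ad=D$, there are $O(q^\eps)$ pairs $(a,d)$ and $O(HY)$ pairs $(b,c)$. Therefore
\[
|\Gamma(\mf a)|\ll q^\eps(H^2+HY).
\]
The $\gamma$ with $\langle\sigma(\gamma)u,u\rangle\ll M^2q^{-1/2}$ thus contribute $O(M^2q^\eps(1+H^2q^{-1/2}))$ to $I(\mf a)$, as required. We count the remaining $\gamma$ in each type.

\subsection{Type I}
By (R2) it suffices to show that the set $\Gamma_0$ of matrices reducing into one coset $\gamma_i\mc E^\times$ has $O(q^\eps)$ elements. We first observe:
\begin{equation}\label{repeated}
\text{if $\gamma,\gamma'\in\Gamma_0$ and $\gamma^{-1}\gamma'$ has a repeated eigenvalue, then $\gamma'=\pm\gamma$.}
\end{equation}
Indeed, the eigenvalue is $\pm1$. The reduction of $\gamma^{-1}\gamma'$ lies in $\mc E$, so it is semisimple and equals $\pm1$. Then $\gamma'\mp\gamma$ vanishes modulo $\mf p$, and hence is zero.

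Suppose that $\Gamma_0$ spans an $F$-space of dimension at least $3$. Write any three independent elements as the rows $(a,b,c,d)$ of a $3\times4$ matrix. Their reductions lie in the plane $\gamma_i\mc E$, so all $3\times3$ minors lie in $\mf p$. The three minors that involve the column $c$ have size $O(H^3)$, which is less than $q$, so they vanish. The linear form vanishing on the three rows is therefore the coordinate $c$. Every element of $\Gamma_0$ belongs to an independent triple, so all are upper triangular. By \eqref{repeated} each is determined by $(a,d)$, and $ad=D$ has $O(q^\eps)$ solutions.

Suppose instead that the span has dimension at most $2$, and fix $\gamma_0\in\Gamma_0$. Then $\gamma_0^{-1}\Gamma_0$ spans a space of dimension at most $2$ containing $1$. Such a space is a subalgebra $F'$. If $F'$ is \'etale quadratic, we apply Lemma~\ref{divisor} to the integral elements $D\gamma_0^{-1}\gamma$, which have norm $D^2$. Otherwise every element of $F'$ has a repeated eigenvalue, and $|\Gamma_0|\le2$ by \eqref{repeated}.

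\subsection{Type II}
For $\xi=(s_1:s_2)$ and $\mf s=s_1\OO+s_2\OO$, the definition of the height gives
\begin{equation}\label{height}
\hgt_\xi(g)\asymp Y^{-1}\Nm(\mf s)^2\prod_\tau\max\big(|\tau s_1|/y_1,|\tau s_2|\big)^{-2}.
\end{equation}

The matrix coefficient of $u$ is $O(q^{-1/2})$ outside $B_{\xi_0}$, by Lemma~\ref{bessel}. It vanishes on $B_{\xi_0}\setminus Z(k)U_{\xi_0}$, because the $e_x$ are orthogonal. Let $\gamma$ reduce into $Z(k)U_{\xi_0}$. Its discriminant lies in $\mf p$ and has size $O(H^2)$, so it is zero. Thus $X=2\gamma-\Tr\gamma$ is nilpotent.

Suppose $X\ne0$. Then $X$ is non-zero modulo $\mf p$, so its image $\xi=(s_1:s_2)$ reduces to $\xi_0$. Write
\[
X=\mu\begin{pmatrix}-s_1s_2&s_1^2\\-s_2^2&s_1s_2\end{pmatrix},\qquad\mu\in F^\times .
\]
Integrality gives $|\Nm\mu|\Nm(\mf s)^2\ge1$, while \eqref{box} gives
\[
|\Nm\mu|\prod_\tau\max(|\tau s_1|/y_1,|\tau s_2|)^2\ll H/Y.
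\]
By \eqref{height}, $\hgt_\xi(g)\gg1/H\ge q^{-1/3}$. This contradicts $h(g,\xi_0)\le q^{-2/5}$. So only scalar matrices occur, and they contribute $O(1)$.

\subsection{Type III}
By Lemma~\ref{bessel}, it remains to count the non-scalar $\gamma$ that fix $\xi_0$ modulo $\mf p$. The fixed points of $\gamma$ are the roots of the binary form
\[
\mathsf q_\gamma(s_1,s_2)=cs_1^2+(d-a)s_1s_2-bs_2^2 .
\]
Modulo $\mf p$ this form is non-zero and vanishes at $\xi_0$.

The form $\mathsf q_\gamma$ is irreducible over $F$. Otherwise one of its roots $\xi\in\Pp^1(F)$ reduces to $\xi_0$. This root is spanned by a non-zero column of $\gamma-\beta$, for an eigenvalue $\beta\in\OO$ of size $O(H)$. Then \eqref{box}, \eqref{height} and \eqref{HY} give $\hgt_\xi(g)\gg(H^2Y)^{-1}\ge R/q$. For small $\eta$ this contradicts $h(g,\xi_0)\le\eta R/q$.

The determinant of the coefficients of any three of these forms lies in $\mf p$ and has size $O(H^3)$, so it vanishes. Hence all the forms lie in one $F$-plane.

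Rescale the coefficients to $(y_1c,\,d-a,\,-b/y_1)$. These are $O(H^{1/n})$ in every embedding. At each archimedean place their directions lie on a projective line, and the product of these lines has real dimension $n$. Put $\Delta=\eta q^{1/2}H^{-2}$. We cover the product by $O(1+\Delta^{-1})$ cells of diameter at most $\Delta^{1/n}$ in each factor.

Suppose that $\gamma$ and $\gamma'$ belong to the same cell. The $2\times2$ minors of their rescaled coefficient vectors are then $O((\Delta H^2)^{1/n})$ in every embedding. The resultant of two forms with coefficients $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ is
\[
(a_1b_3-a_3b_1)^2-(a_1b_2-a_2b_1)(a_2b_3-a_3b_2),
\]
and it is unchanged by the rescaling. So the resultant of $\mathsf q_\gamma$ and $\mathsf q_{\gamma'}$ has size $O(\Delta^2H^4)=O(\eta^2q)$. It lies in $\mf p$, and hence it is zero.

The two forms are irreducible and share a root, so they are proportional. This means that $\gamma'$ lies in the quadratic field $F[\gamma]$. By Lemma~\ref{divisor}, each cell contains $O(q^\eps)$ matrices. The total is $O(q^\eps(1+H^2q^{-1/2}))$, which completes the proof of Proposition~\ref{count}. \qed

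\end{document}
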